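\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\lead}{\operatorname{lt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
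\end{center}
\noindent{\Large\bf Slope decompositions of the Orlik-Terao algebra}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Moseley, Proudfoot, and Young used hypertoric intersection cohomology to obtain a recursion for the Orlik-Terao algebra of type $A_{n-1}$. We show that it is the slope one member of a family of recursions indexed by the nonnegative real numbers. We realize each of them by an explicit $S_n$-equivariant isomorphism, and we solve them in terms of symmetric functions. The recursions extend to all hyperplane arrangements in characteristic zero, and they have a common refinement of Harder-Narasimhan type. At integer slopes they hold over every field, while at fractional slopes there are counterexamples in every positive characteristic.
\end{quote}}

\section{Introduction}
Let $OT_n$ be the $\C$-algebra generated by the rational functions $1/(x_i-x_j)$ for $1\le i<j\le n$, each placed in degree one. Moseley, Proudfoot, and Young \cite{MPY} studied the action of $S_n$ on $OT_n$ by means of two finite dimensional quotients. Killing the squares of the generators gives $C_n$, the cohomology of the space of $n$ distinct labeled points in $\R^3$. The other quotient is $M_n:=OT_n\otimes_{R_n}\C$, where $R_n$ is the symmetric algebra of the reflection representation, over which $OT_n$ is free. Put $(M_n^c)_i:=(M_n)_{2(n-1)-i}$. Their main theorem \cite[Theorem 3.2]{MPY} asserts the existence of an isomorphism of graded representations
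\begin{equation}\label{mpy}
OT_n\;\cong\bigoplus_{B_1\sqcup\cdots\sqcup B_\ell=[n]} C_\ell\otimes(M^c_{|B_1|}\otimes R_{|B_1|})\otimes\cdots\otimes(M^c_{|B_\ell|}\otimes R_{|B_\ell|}),
\end{equation}
where the sum is over set partitions. The proof uses spectral sequences in the intersection cohomology of a hypertoric variety. It does not single out an isomorphism, and it extends only to arrangements defined over $\Q$.

Later work has concentrated on their conjecture that $M_n$ is isomorphic to the cohomology of a configuration space of points in $SU(2)$. Pagaria \cite{Pag} proved it and found a closed formula for the character of $OT_n$. The version for graphs was proved by Crowley, Dorpalen-Barry, Henriques, and Proudfoot \cite{CDHP,CP1}. The closest result to an explicit form of \eqref{mpy} that we know is due to Crowley and Proudfoot \cite[Theorem B]{CP2}. They embed the Whitehouse representation, which is the lowest graded piece of $M_n^c$, into $OT_n$, and they do the same for any complex arrangement.

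We show that \eqref{mpy} reflects a much finer structure, governed by orders of poles. Fix a real number $s\ge0$. Let $C_n^s\subset OT_n$ consist of the functions that have a pole of order at most $s(n-\ell)$ whenever the points collide in $\ell$ clusters. Let $\Omega_n^s\subset OT_n$ consist of the functions that vanish to order greater than $s(\ell-1)$ whenever $\ell\ge2$ clusters move infinitely far apart. Our main result (Theorem \ref{main}) is that multiplication of functions gives an equivariant isomorphism
$$\bigoplus_{B_1\sqcup\cdots\sqcup B_\ell=[n]} C^s_\ell\otimes\Omega^s_{|B_1|}\otimes\cdots\otimes\Omega^s_{|B_\ell|}\;\overset{\sim}{\longrightarrow}\;OT_n .$$
We have $C_n^1\cong C_n$ and $\Omega_n^1\cong M_n^c\otimes R_n$, so \eqref{mpy} is the case $s=1$. The case $s=0$ is a decomposition due to Terao \cite{Ter}, on which Pagaria's proof rests.

With a natural filtration in place of the direct sum, the result holds for every arrangement in characteristic zero, and for every arrangement over any field when $s$ is an integer. One may even replace the slope by an arbitrary integer polymatroid (Theorem \ref{general}). Using all slopes at once breaks the Orlik-Terao algebra into tensor products of finite dimensional semistable pieces (Theorem \ref{hn}). The strongest conceivable statement would allow all arrangements, slopes, and fields together. It is false in every positive characteristic (Theorem \ref{charp}).

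Section \ref{sec:statements} contains the definitions and statements, and Section \ref{sec:proofs} contains the proofs, none of which uses intersection cohomology. We finish by determining the graded characters of $C_n^s$ and $\Omega_n^s$ for all $n$ and $s$ (Theorem \ref{symmetric}).

\section{Statements}\label{sec:statements}
We first define pole orders and the subspaces that they cut out. We then state the results, beginning with type $A$.

\subsection{The Orlik-Terao algebra}
Let $L$ be a vector space of dimension $r$ over a field $\F$. An {\bf arrangement} $\cA$ is a finite family $(\chi_e)_{e\in E}$ of nonzero linear forms spanning $L^*$; repeated hyperplanes are allowed. We write $\rk$ for the rank function of its matroid and put $\crk:=r-\rk$. For a flat $F$, let $L^F:=\bigcap_{e\in F}\ker\chi_e$. The forms indexed by $F$ give an arrangement $\cA_F$ in $L/L^F$, and the others give an arrangement $\cA^F$ in $L^F$. We identify the flats of $\cA^F$ with the flats of $\cA$ that contain $F$.

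Put $u_e:=1/\chi_e$, and grade the ring $\cO(\cA):=(\Sym L^*)[u_e\mid e\in E]$ by $\deg u_e=1$. The {\bf Orlik-Terao algebra} $OT(\cA)$ is the subalgebra generated by the $u_e$. For $a\in\Z^E$ and $S\subset E$, we write $u^a:=\prod u_e^{a_e}$ and $a(S):=\sum_{e\in S}a_e$. If $f=Qu^a$ with $Q$ a nonzero polynomial, the {\bf pole order} of $f$ along a flat $F$ is
$$\nu_F(f):=a(F)-(\text{order of vanishing of $Q$ along $L^F$}).$$
We put $\nu_F(0):=-\infty$, so that $-\nu_F$ is a valuation. If $f\ne0$ has degree $m$, then $\nu_\emptyset(f)=0$ and $\nu_E(f)=m$.

\subsection{Two subspaces}
A {\bf polymatroid} is a nondecreasing submodular function $\rho:2^E\to\R$ with $\rho(\emptyset)=0$. For any function $\rho$ on $2^E$, let $\rho_F$ be its restriction to $2^F$, and put $\rho^F(S):=\rho(S\cup F)-\rho(F)$. Given a polymatroid, define graded subspaces of $OT(\cA)$ by
\begin{align*}
C^\rho(\cA)_m&:=\{f\in OT(\cA)_m\mid \nu_G(f)\le\rho(G)\text{ for all flats }G\},\\
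\Omega^\rho(\cA)_m&:=\{f\in OT(\cA)_m\mid m-\nu_G(f)>\rho(E)-\rho(G)\text{ for all flats }G\ne E\}.
\end{align*}
When $\rho=s\cdot\rk$, we write $C^s$ and $\Omega^s$ and call $s$ the {\bf slope}. These spaces do not depend on the multiplicities of the hyperplanes. For the braid arrangement in $\F^n/\F(1,\ldots,1)$, we write $OT_n$, $C_n^s$, and $\Omega_n^s$.

\begin{proposition}\label{one}
Over any field, $C^1(\cA)$ maps isomorphically to $OT(\cA)/\langle u_e^2\mid e\in E\rangle$, and $\Omega^1(\cA)\otimes\det L^*$ is the canonical module of $OT(\cA)$. Over $\C$, there are isomorphisms of graded $S_n$ representations $C_n^1\cong C_n$ and $\Omega_n^1\cong M_n^c\otimes R_n$.
\end{proposition}

\subsection{The main theorem}
For $B\subset[n]$, let $\Omega_B^s$ be the copy of $\Omega^s_{|B|}$ in the variables indexed by $B$.

\begin{theorem}\label{main}
Suppose that $n!\ne0$ in $\F$. For every real $s\ge0$, the map
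\begin{align*}
\bigoplus_{B_1\sqcup\cdots\sqcup B_\ell=[n]} C^s_\ell\otimes\Omega^s_{B_1}\otimes\cdots\otimes\Omega^s_{B_\ell}&\longrightarrow OT_n\\
h\otimes g_1\otimes\cdots\otimes g_\ell&\longmapsto g_1\cdots g_\ell\sum_{b\in B_1\times\cdots\times B_\ell}h(x_{b_1},\ldots,x_{b_\ell})
\end{align*}
is an isomorphism of graded $S_n$ representations. Here the sum is over unordered set partitions, and the variables of $h$ are indexed by the blocks.
\end{theorem}

\begin{remark}\label{recursive}
For $n\ge2$, the space $C_n^s$ lies in degrees at most $s(n-1)$, and $\Omega_n^s$ lies in degrees greater than $s(n-1)$. All other summands involve smaller values of $n$. The theorem therefore determines both representations recursively from $OT_n$.
\end{remark}

\subsection{Generalizing to arrangements}
We write $V\approx V'$ if the graded vector space $V$ has a natural filtration, finite in each degree, whose associated graded is naturally isomorphic to $V'$. Naturality refers to isomorphisms of arrangements that respect $\rho$. In particular, $V\cong V'$ as graded representations of any finite group of symmetries whose order is invertible in $\F$.

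A flat $F'$ is a {\bf complement} of $F$ if the map $L^F\to L/L^{F'}$ is an isomorphism that identifies the set of hyperplanes of $\cA^F$ with that of $\cA_{F'}$. We call $\cA$ {\bf split} if every flat has a complement. The braid arrangement is split over every field: given a partition $B$ and elements $b_i\in B_i$, the partition into $\{b_1,\ldots,b_\ell\}$ and singletons is a complement.

\begin{theorem}\label{general}
We have
\begin{equation}\label{rec}
OT(\cA)\;\approx\;\bigoplus_{F\text{ flat}}\Omega^{\rho_F}(\cA_F)\otimes C^{\rho^F}(\cA^F)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\rho$ is an integer valued polymatroid;
\item[\rm(ii)] $\F$ has characteristic zero and $\rho-\rk$ is a polymatroid;
\item[\rm(iii)] $\rho=s\cdot\rk$ for a real number $s\ge0$, and either $\F$ has characteristic zero or $\cA$ is split.
\end{enumerate}
\end{theorem}

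Let $\Sigma^s(\cA):=C^s(\cA)_{sr}$, which is zero unless $sr\in\Z$. We call its elements {\bf semistable} of slope $s$. The next statement is modeled on the Harder-Narasimhan stratification \cite{HN}, and on Negu\c{t}'s factorization of the shuffle algebra by slopes \cite{Neg}.

\begin{theorem}\label{hn}
If $\F$ has characteristic zero or $\cA$ is split, then
$$OT(\cA)\;\approx\;\bigoplus_{\ell\ge0}\;\;\bigoplus_{\emptyset=F_0\subsetneq\cdots\subsetneq F_\ell}\;\;\bigoplus_{s_1>\cdots>s_\ell\ge1}\;\;\bigotimes_{i=1}^\ell\Sigma^{s_i}\big(\cA_{F_i}^{F_{i-1}}\big),$$
where the $F_i$ are flats and $F_\ell$ need not equal $E$.
\end{theorem}

The hypothesis on the field cannot be dropped from either theorem.

\begin{theorem}\label{charp}
Over every field of positive characteristic, there exist an arrangement and a rational slope $s\in(1,2)$ for which \eqref{rec} fails at the level of Hilbert series. The conclusion of Theorem \ref{hn} fails for the same arrangement.
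\end{theorem}

\begin{remark}
We do not determine the exact set of fractional slopes at which \eqref{rec} can fail in a given characteristic.
\end{remark}

\section{Decomposing \boldmath{$OT$} via leading terms}\label{sec:proofs}
The plan is to filter by pole orders. Leading terms embed the graded pieces into the expected tensor products, and the work lies in proving surjectivity.

\subsection{Leading terms}
Fix a flat $F$, and choose linear coordinates $(y,y')$ on $L$ such that $L^F=\{y=0\}$. If $f\in\cO(\cA)_m$ and $\nu_F(f)\le d\in\Z$, put
$$\lead_F^d(f):=\epsilon^df(\epsilon y,y')\big|_{\epsilon=0}\;\in\;\cO(\cA_F)_d\otimes\cO(\cA^F)_{m-d}.$$
This is independent of the coordinates, and it vanishes exactly when $\nu_F(f)<d$. We regard $\cO(\cA_F)$ as a subring of $\cO(\cA)$; doing so does not change pole orders along flats contained in $F$.

\begin{lemma}\label{lead}
{\rm(a)} Write $\lead_F^d(f)=\sum g_i\otimes h_i$ with as few terms as possible. Then $\nu_G(g_i)\le\nu_G(f)$ for all flats $G\subset F$, and $\nu_G(h_i)\le\nu_G(f)-d$ for all flats $G\supset F$.

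{\rm(b)} If $g\in\cO(\cA_F)$, then $\nu_G(g)\le\nu_{G\cap F}(g)$ for every flat $G$ of $\cA$.
\end{lemma}

\begin{proof}
For (a), choose coordinates in which $L^F$ and $L^G$ are both coordinate subspaces, and write $f=Qu^a$. The numerator of the leading term is the sum of the monomials of $Q$ that have degree $a(F)-d$ in $y$. Every monomial of $Q$ has degree at least $a(G)-\nu_G(f)$ in the coordinates that vanish on $L^G$. This gives the first bound. If $G\supset F$, the selected monomials have degree at least $a(G\smallsetminus F)-\nu_G(f)+d$ in those of the $y'$ that vanish on $L^G$, which gives the second.

For (b), write $g=Qu^a$ with $a$ supported on $F$. Then $a(G)=a(G\cap F)$, and $L^G\subset L^{G\cap F}$.
\end{proof}

For a real function $z$ on the flats with $z(\emptyset)=0$ and $z(E)\in\Z$, let
$$\Gamma(\cA,z):=\{f\in\cO(\cA)_{z(E)}\mid\nu_G(f)\le z(G)\text{ for all flats }G\}.$$
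When $z(F)\in\Z$, Lemma \ref{lead} provides a map
\begin{equation}\label{ltmap}
\lead_F^{z(F)}:\Gamma(\cA,z)\to\Gamma(\cA_F,z_F)\otimes\Gamma(\cA^F,z^F).
\end{equation}
The next lemma is equivalent to a theorem of Eur, Fink, and Larson \cite[Theorem A(2)]{EFL}. We include an elementary proof.

\begin{lemma}\label{monomials}
Let $z:2^E\to\Z$ be submodular, with $z(\emptyset)=0$. Then $\Gamma(\cA,z)$ is spanned by the monomials $u^a$ with $a$ in the set
$$\Pi(z):=\{a\in\Z^E\mid a(E)=z(E)\text{ and }a(S)\le z(S)\text{ for all }S\}.$$
\end{lemma}

\begin{proof}
We induct on $|E|$, and then on $\sum_ez(e)-z(E)\ge0$. Let $f\in\Gamma(\cA,z)$. If $z(e)+z(E\smallsetminus e)=z(E)$ for all $e$, then $z$ is additive. In that case $f\prod\chi_e^{z(e)}$ has degree zero and no poles, so it is constant.

Otherwise, fix $e$ with $z(e)+z(E\smallsetminus e)>z(E)$, and list the proper flats containing $e$ in an order that extends inclusion. Suppose that $\nu_G(f)<z(G)$ for all $G$ that precede $F$ in the list. By Lemma \ref{lead} and induction,
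$$\lead_F^{z(F)}(f)=\sum g_i\otimes u^{a_i},$$
where $a_i\in\Pi(z^F)$, each $g_i$ is a combination of monomials from $\Pi(z_F)$, and $\nu_G(g_i)<z(G)$ whenever $e\in G\subsetneq F$. Submodularity gives $\Pi(z_F)\times\Pi(z^F)\subset\Pi(z)$, so $f':=\sum g_iu^{a_i}$ lies in the desired span. If $G$ precedes $F$, then
$$\nu_G(g_iu^{a_i})\le\nu_{G\cap F}(g_i)+a_i(G\smallsetminus F)<z(G\cap F)+z(G\cup F)-z(F)\le z(G).$$
Thus $f-f'$ satisfies the strict inequality at $F$ and at all earlier flats.

We may therefore assume that $\nu_G(f)<z(G)$ for all proper flats $G\ni e$. Put $z'(S):=z(S)$ if $e\notin S$, and $z'(S):=\min\{z(S),\,z(S\smallsetminus e)+z(e)-1\}$ if $e\in S$. This is the convolution of $z$ with an additive function, so it is submodular. We have $z-1\le z'\le z$ and $z'(E)=z(E)$, hence $f\in\Gamma(\cA,z')$ and $\Pi(z')\subset\Pi(z)$. Since $z'(e)=z(e)-1$, induction completes the proof.
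\end{proof}

Taking $z(S)=m\ge0$ for all nonempty $S$, we obtain
\begin{equation}\label{otm}
OT(\cA)_m=\{f\in\cO(\cA)_m\mid\nu_G(f)\le m\text{ for all flats }G\}.
\end{equation}
(Both sides vanish if $m<0$.) Let $T(\cA)\subset OT(\cA)$ be the span of the monomials whose support has rank $r$. The first assertion below is Terao's decomposition \cite{Ter}.

\begin{lemma}\label{terao}
We have $OT(\cA)=\bigoplus_HT(\cA_H)$, summed over all flats, and
$$T(\cA)_m=\Omega^0(\cA)_m=\{f\in\cO(\cA)_m\mid\nu_G(f)\le m-\crk G\text{ for all flats }G\}.$$
For any polymatroid $\rho$, we have $C^\rho(\cA)=\bigoplus_H\big(C^{\rho_H}(\cA_H)\cap T(\cA_H)\big)$. If $0\le s<1$, then $C^s=C^0=\F$ and $\Omega^s=\Omega^0$.
\end{lemma}

\begin{proof}
On $OT(\cA)_m$, the map $\pi_H:=\lead_H^m$ sets $u_e=0$ for all $e\notin H$. It is the identity on $T(\cA_G)$ if $G\subset H$, and zero otherwise. Hence the sum is direct, and $T(\cA)=\bigcap_{H\ne E}\ker\pi_H=\Omega^0(\cA)$. A monomial whose support has rank $r$ satisfies $\nu_G\le m-\crk G$, and these inequalities imply membership in $\Omega^0$ by \eqref{otm}.

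By Lemma \ref{lead}, $\pi_H$ takes $C^\rho(\cA)$ to $C^{\rho_H}(\cA_H)\subset C^\rho(\cA)$. The projections onto the summands $T(\cA_H)$ are linear combinations of the maps $\pi_G$ by M\"obius inversion, so they preserve $C^\rho(\cA)$. The last assertion follows from the displayed formula and the fact that $T(\cA_H)$ lies in degrees at least $\rk H$.
\end{proof}

\subsection{Wonderful varieties}
Rounding a submodular function down may destroy submodularity, so Lemma \ref{monomials} does not apply at fractional slopes. In characteristic zero we use Kawamata-Viehweg vanishing instead \cite[Section 9.1.C]{Laz}: if $N$ is a nef and big $\Q$-divisor on a smooth projective variety $W$, and its fractional part has simple normal crossings support, then $H^i(W,K_W+\lceil N\rceil)=0$ for all $i>0$.

\begin{lemma}\label{kv}
Suppose that $\F$ has characteristic zero. Let $\phi=\rk+\psi$, where $\psi:2^E\to\R$ is submodular, $\psi(\emptyset)=0$, and $\psi(E)\in\Z$. Let $F$ be a nonempty proper flat, and let $z$ be obtained from $\lfloor\phi\rfloor$ by adding $1$ to the value at $F$. Then the map \eqref{ltmap} is surjective.
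\end{lemma}

\begin{proof}
We may assume that $\F$ is algebraically closed. Let $W=W(\cA)$ be the wonderful variety \cite{DP}, obtained from $\PP(L)$ by blowing up the subspaces $\PP(L^G)$ in order of increasing dimension. It is smooth and projective, and its boundary is a simple normal crossings divisor with one component $D_G$ for each nonempty proper flat. Components meet exactly when their flats form a chain. Let $\alpha$ be the pullback of the hyperplane class, and put
$$D(z):=-z(E)\alpha+\sum z(G)D_G.$$
An element $f\in\cO(\cA)_m$ is a rational section of $\cO(-m\alpha)$ with a pole of order $\nu_G(f)$ along $D_G$. Thus $H^0(W,D(z))=\Gamma(\cA,z)$ for any integer valued $z$, and the class of $D(z)$ is unchanged if we add an additive integer valued function to $z$.

We have $D_F\cong W(\cA_F)\times W(\cA^F)$. The class $\alpha$ restricts to the hyperplane class of the second factor, and a divisor $D_G$ with $G\subsetneq F$ or $G\supsetneq F$ restricts to the corresponding divisor of the first or second factor. After using an additive function to arrange that $z(F)=0$, we see that $D(z)$ restricts to $D(z_F)\boxtimes D(z^F)$. The kernel of \eqref{ltmap} is $H^0(W,D(z)-D_F)$, and its target has the same dimension as $H^0(D_F,D(z))$. It therefore suffices to show that $H^1(W,D(\lfloor\phi\rfloor))=0$.

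If $\theta$ is an integer valued submodular function with $\theta(\emptyset)=0$, then $D(\theta)$ is base point free. Indeed, the flats $G$ such that $D_G$ contains a given point form a chain. The greedy algorithm gives $a\in\Pi(\theta)$ with $a(G)=\theta(G)$ on that chain, and the section $u^a$ does not vanish at the point. Hence $D(\theta)$ is nef for all rational submodular $\theta$ with $\theta(\emptyset)=0$. Taking $\theta(S)=\min\{1,|S|\}$ shows that $\sum D_G-\alpha$ is nef, so $\sum D_G$ is nef and big.

Choose a small rational $\epsilon>0$, and then a rational submodular $\theta$ very close to $\psi$, with the same values at $\emptyset$ and $E$. The divisor $N:=D(\theta)+\epsilon\sum D_G$ is nef and big, and $\lceil\theta(G)+\epsilon\rceil=\lfloor\psi(G)\rfloor+1$. Since $K_W=-r\alpha+\sum(\rk G-1)D_G$, we have $K_W+\lceil N\rceil=D(\lfloor\phi\rfloor)$, and the vanishing theorem applies.
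\end{proof}

\subsection{The recursions}
\begin{proof}[Proof of Theorem \ref{general}]
Fix a degree $m$. For $c\in\R$ and $0\le j\le r+1$, let
$$V_{c,j}:=\{f\in OT(\cA)_m\mid\nu_G(f)\le\rho(G)+c\text{ for all flats $G$, strictly if }\rk G<j\}.$$
We have $V_{c,j}=0$ for $c<0$ and $V_{m,0}=OT(\cA)_m$. Jumps occur only for $c$ in the discrete set $\bigcup_G(\Z-\rho(G))$, and $V_{c,r+1}=V_{c',0}$ for $c'$ slightly less than $c$. These spaces thus form a finite filtration with successive quotients $V_{c,j}/V_{c,j+1}$. For any polymatroid and any field, Lemma \ref{lead}(a) and Equation \eqref{otm} show that the leading terms define a natural injection
\begin{equation}\label{inj}
V_{c,j}/V_{c,j+1}\;\hookrightarrow\bigoplus_{\rk F=j}\Omega^{\rho_F}(\cA_F)_{\rho(F)+c}\otimes C^{\rho^F}(\cA^F)_{m-\rho(F)-c},
\end{equation}
where a summand is zero unless $\rho(F)+c\in\Z$. The sum of the targets over all $c$ and $j$ is the degree $m$ part of the right-hand side of \eqref{rec}.

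We must prove that \eqref{inj} is surjective. Let $g\otimes h\ne0$ belong to the summand indexed by $F$, and let $d:=\rho(F)+c=\deg g$. By a {\bf lift} we mean an element of $V_{c,j}$ whose image is $g\otimes h$ in this summand and zero in the others. Note that $\nu_G(g)<\rho(G)+c$ for all $G\subsetneq F$.

\medskip
{\em Case} (i). By Lemma \ref{monomials}, applied to $\min\{m-d,\rho^F\}$, we may assume that $h=u^a$ with $a\ge0$ and $a(S)\le\rho^F(S)$ for all $S\subset E\smallsetminus F$. For any flat $G$, Lemma \ref{lead}(b) gives
$$\nu_G(gu^a)\le\rho(G\cap F)+c+\rho(G\cup F)-\rho(F)\le\rho(G)+c.$$
The first inequality is strict unless $F\subset G$, so $gu^a$ is a lift.

\medskip
{\em Case} (ii). By Lemma \ref{terao}, we may assume that $h\in T(\cA_H^F)$ for some flat $H\supset F$. Since $\rho$ is strictly increasing on flats, Lemma \ref{lead}(b) shows that a lift for $\cA_H$ is also a lift for $\cA$. We may therefore assume that $H=E$. If $F$ is $\emptyset$ or $E$, then $gh$ is a lift. Otherwise, we have $c>\nu_\emptyset(g)=0$ and
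$$\crk F\le m-d\le\rho(E)-\rho(F),$$
so $r\le m\le\rho(E)+c$. For small $\delta>0$, put $\psi(\emptyset):=0$ and
$$\psi(S):=\min\{m-r,\;\rho(S)-\rk S+c+\delta(\rk S-j-1)\}\qquad(S\ne\emptyset).$$
The right-hand side is a truncation of a nondecreasing submodular function, and it is nonnegative at $\emptyset$. Hence $\psi$ is submodular. Also $\psi(E)=m-r$.

Define $\phi$ and $z$ as in Lemma \ref{kv}. For a nonempty flat $G$, an integer $k$ is at most $\phi(G)$ if and only if $k\le m-\crk G$ and $k\le\rho(G)+c$, the latter strictly when $\rk G\le j$. In particular, $z(F)=d$. If $G\subsetneq F$, then
$$\nu_G(g)<\rho(G)+c\le d-(j-\rk G)\le m-\crk G,$$
so $g\in\Gamma(\cA_F,z_F)$. If $G\supsetneq F$, then $d+\nu_G(h)\le\rho(G)+c$, and $d+\nu_G(h)\le m-\crk G$ by Lemma \ref{terao}, so $h\in\Gamma(\cA^F,z^F)$. Lemma \ref{kv} provides a preimage of $g\otimes h$ in $\Gamma(\cA,z)$, and any such preimage is a lift.

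\medskip
{\em Case} (iii). In characteristic zero, slopes $s\ge1$ are covered by (ii), and slopes $s<1$ are covered by (i) and the last assertion of Lemma \ref{terao}. Suppose instead that $\cA$ is split. Choose a complement $F'$ of $F$, and let $\tilde h\in C^s(\cA_{F'})$ be the function whose restriction to $L^F$ is $h$. The spans of $F$ and $F'$ are complementary in $L^*$, so Lemma \ref{lead}(b) gives
$$\nu_G(g\tilde h)\le s\rk(G\cap F)+c+s\rk(G\cap F')\le s\rk G+c.$$
The first inequality is strict unless $F\subset G$, so $g\tilde h$ is a lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\Omega^s(\cA_1\times\cA_2)=\Omega^s(\cA_1)\otimes\Omega^s(\cA_2)$. Pole orders add under products, so the right side is contained in the left. The left side is spanned by bihomogeneous elements, because the ideals of the subspaces $L^G$ are bihomogeneous. Such an element is its own leading term along the ground set of either factor, and the second bound in Lemma \ref{lead}(a) puts it in the right side.

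Now let $F$ be the flat of the braid arrangement given by a partition $B$. Then $\Omega^s(\cA_F)=\bigotimes\Omega^s_{B_i}$ and $C^s(\cA^F)=C_\ell^s$. Put $g:=g_1\cdots g_\ell$. Each product $g\cdot h(x_{b_1},\ldots,x_{b_\ell})$ is one of the lifts constructed in the split case above. The map in the theorem therefore takes each target of \eqref{inj} into $V_{c,j}$, and its composition with \eqref{inj} multiplies the summand indexed by $B$ by $|B_1|\cdots|B_\ell|\ne0$. It follows that the map is bijective. Equivariance is clear from the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hn}]
Let $r\ge1$. By a {\bf polygon} we mean a concave piecewise linear function $P$ on $[0,r]$ with $P(0)=0$, whose vertices and endpoints are lattice points and whose slopes are at least $1$. Write $\Gamma(\cA,P):=\Gamma(\cA,P\circ\rk)$. A nonzero summand in the theorem with $F_\ell=E$ determines the polygon that has slope $s_i$ on $[\rk F_{i-1},\rk F_i]$. We claim that
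$$\Gamma(\cA,P)\;\approx\;\text{the sum of those summands whose polygon is $\le P$ and has the same endpoints.}$$
Given $m\ge r$, take $P(i)=m-r+i$ for $1\le i\le r$. Then $\Gamma(\cA,P)=T(\cA)_m$, and every polygon ending at $(r,m)$ lies below $P$. The theorem thus follows from the claim and Lemma \ref{terao}.

We induct on $r$, and then on the number of lattice points between $P$ and its chord. If $P$ is linear of slope $s$, then $\Gamma(\cA,P)=\Sigma^s(\cA)$. Otherwise, let $(j,d)$ be the first interior vertex. It divides $P$ into polygons $P_1$ and $P_2$, the second translated to the origin. Let $P'$ be the upper boundary of the convex hull of the lattice points on or below $P$ other than $(j,d)$. This is a polygon, and $\lfloor P'(i)\rfloor=\lfloor P(i)\rfloor-\delta_{ij}$ for all integers $i\in[0,r]$. Leading terms give an exact sequence
\begin{equation}\label{seq}
0\to\Gamma(\cA,P')\to\Gamma(\cA,P)\to\bigoplus_{\rk F=j}\Gamma(\cA_F,P_1)\otimes\Gamma(\cA^F,P_2).
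\end{equation}
A polygon below $P$ with the same endpoints either lies below $P'$ or has a vertex at $(j,d)$. Those of the second kind are exactly the concatenations of a polygon below $P_1$ with one below $P_2$. It remains to show that the last map in \eqref{seq} is surjective.

In characteristic zero, apply Lemma \ref{kv} to $\phi=P'\circ\rk$ and to each flat $F$ of rank $j$. This is allowed because $P'(x)-x$ is concave and nondecreasing, which makes $\phi-\rk$ submodular.

In the split case, lift $g\otimes h$ to $g\tilde h$ as before. If $a=\rk(G\cap F)$ and $b=\rk(G\cap F')$, then
$$\nu_G(g\tilde h)\le P(a)+P(j+b)-P(j)\le P(a+b)\le P(\rk G).$$
Suppose that $G\ne F$ has rank $j$, so that $a<j$. If $b>0$, the second inequality is strict because $P$ has a vertex at $j$. If $b=0$, the third is strict. Hence $g\tilde h$ maps to $g\otimes h$.
\end{proof}

\subsection{Slope one}
\begin{proof}[Proof of Proposition \ref{one}]
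By Lemma \ref{terao}, $C^1(\cA)=\bigoplus_HT(\cA_H)_{\rk H}$. The complementary subspace $\bigoplus_HT(\cA_H)_{>\rk H}$ is spanned by the monomials that are divisible by a square or have dependent support. A circuit $S$ gives a relation $\sum_{e\in S}c_e\chi_e=0$. Multiplying it by $u_{e_0}\prod_{e\in S}u_e$ for some $e_0\in S$ shows that $\prod_{e\in S}u_e$ lies in the ideal generated by the squares. The complementary subspace is therefore equal to that ideal.

Let $Y:=\Spec OT(\cA)$. Equation \eqref{otm} exhibits $OT(\cA)$ as the intersection of $\cO(\cA)$ with valuation rings, so $Y$ is normal. Its canonical module thus consists of the rational top forms that are regular in codimension one. By \cite[Proposition 5]{PS}, the support of any point of $Y\subset\mathbb{A}^E$ is a flat, and the points with support $F$ form a copy of $\Spec\cO(\cA_F)$. The divisors outside of $\Spec\cO(\cA)$ therefore correspond to the flats $F$ of corank one.

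Fix such a flat, a basis $e_1,\ldots,e_{r-1}$ of $F$, and an element $e_r\notin F$. If $e\notin F$, then $u_e=u_{e_r}/(c+\lambda u_{e_r})$ for some scalar $c\ne0$ and some $\lambda$ in the span of $F$. Hence $u_{e_1},\ldots,u_{e_r}$ are coordinates near the generic point of the divisor, which is cut out by $u_{e_r}$. A function $f$ of degree $m$ vanishes there to order $m-\nu_F(f)$, and $d\chi_{e_1}\wedge\cdots\wedge d\chi_{e_r}$ has a double pole. The canonical module is thus $K(\cA)\otimes\det L^*$, where
$$K(\cA)_m:=\{f\in\cO(\cA)_m\mid m-\nu_F(f)\ge2\text{ whenever }\crk F=1\}\;\supset\;\Omega^1(\cA)_m.$$

If $0\ne f\in K(\cA)_m$ and $G\ne E$, then Lemma \ref{lead}(a) shows that $K(\cA^G)$ is nonzero in degree $m-\nu_G(f)$. To prove that $K=\Omega^1$, it is therefore enough to show that $K(\cA)_m\ne0$ implies $m>r$, for every arrangement of rank $r\ge1$. This is clear if $r=1$. A nonzero polynomial has $m-\nu_F\le0$, so a nonzero $f\in K(\cA)_m$ has a pole along some flat $G$ of rank one. If $r\ge2$, induction gives $m>m-\nu_G(f)\ge r$.

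In characteristic zero, $OT(\cA)$ is finite and free over $R:=\Sym L$ via $v\mapsto\sum\chi_e(v)u_e$ \cite[Proposition 7]{PS}. Duality for finite maps identifies its canonical module with $\Hom_R(OT(\cA),R\otimes\det L)$. We obtain a natural isomorphism
$$\Omega^1(\cA)\cong\Hom_R(OT(\cA),R)\otimes(\det L)^{\otimes2},$$
where $\det L$ has degree $r$. For the braid arrangement, $S_n$ acts trivially on $(\det L)^{\otimes2}$ and all representations are self-dual, so the right-hand side is $M_n^c\otimes R_n$.
\end{proof}

\subsection{Positive characteristic}
The following construction was suggested by work of Cascini and Tanaka \cite{CT}, who showed that Kawamata-Viehweg vanishing fails on the blowup of the plane at all of its $\F_p$-points.

\begin{proof}[Proof of Theorem \ref{charp}]
Let $p$ be the characteristic, and put $k:=2p-2$. Choose linear forms $\xi_i$ on $\F^3$ cutting out the $p^2+p+1$ lines of $\PP^2(\F_p)$. Let
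$$L:=\{(x,y)\mid x\in\F^3\text{ and }y_{i0}+\cdots+y_{ik}=\xi_i(x)\text{ for all }i\},$$
and let $\cA$ consist of all of the $y$ coordinates. We call $\{y_{i0},\ldots,y_{ik}\}$ a {\bf packet}. For $w\in\PP^2(\F_p)$, the $p+1$ packets with $\xi_i(w)=0$ form a flat $F_w$ of rank $j:=2+(p+1)k$. Put
$$\tau:=\frac{(p-1)^2}{1+p^2k},\qquad s:=1+\tau,\qquad c:=|F_w|-sj=\frac{p-1}{1+p^2k},\qquad m:=|E|-k.$$
Note that $\tau k<1$ and $s+c<2$. Fix a nonzero vector $w_0\in\F_p^3$, and let $F:=F_{w_0}$. On $L^F$ we have $x=\lambda w_0$ for a linear form $\lambda$. We claim that
$$g:=\prod_{e\in F}u_e\in\Omega^s(\cA_F)\qquad\text{and}\qquad h:=\lambda^k\prod_{e\notin F}u_e\in C^s(\cA^F).$$

Suppose that a flat $G\subsetneq F$ contains exactly $i\le p$ whole packets. If $i\le2$, then $G$ is independent, so $\nu_G(g)-s\rk G\le0<c$. Otherwise $\nu_G(g)-s\rk G\le i-2-\tau(2+ik)$. This bound increases strictly with $i$ and equals $c$ at $i=p+1$, which proves the claim for $g$.

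The form $\lambda$ is proportional to the sum of any one of the $p^2\ge k$ packets of $\cA^F$, so $h\in OT(\cA^F)$. Suppose that a flat $G$ of $\cA^F$ contains exactly $i$ of these packets, and compute its rank in $\cA^F$. If $i=0$, then $\nu_G(h)\le\rk G$. Otherwise $\lambda$ vanishes on $L^G$, and $\nu_G(h)-s\rk G\le i-1-k-\tau(1+ik)$. This bound increases with $i$ and equals zero at $i=p^2$, which proves the claim for $h$.

Suppose that $g\otimes h$ had a lift $f\in V_{c,j}$. Since $s+c<2$, we could write $f=Q\prod_{e\in E}u_e$ with $Q$ a form of degree $k$. The conditions on leading terms say that $Q$ restricts to $\lambda^k$ on $L^F$ and to zero on every other $L^{F_w}$. Substituting $y_{i0}=\xi_i(x)$ and setting the other $y$ coordinates to zero, we obtain a ternary form $\bar Q$ of degree $k$ with
$$\sum_{x\in\F_p^3}\bar Q(x)=\sum_{\lambda\in\F_p}\lambda^k=-1.$$
This is impossible, because every monomial of degree less than $3(p-1)$ sums to zero over $\F_p^3$. One of the injections \eqref{inj} is therefore not surjective, and the left side of \eqref{rec} is strictly smaller than the right side in degree $m$.

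Finally, for any arrangement of positive rank, each nonzero graded piece of $\Omega^s$ or of $C^s\cap T$ has the form $\Gamma(\cA,P)$, where $P$ is the upper hull of the lattice points allowed by its defining inequalities. The slopes of $P$ lie in $(s,\infty)$ in the first case and in $[1,s]$ in the second. The sequences \eqref{seq} are left exact over any field. Together with Lemma \ref{terao}, they show that the right side of \eqref{rec} is no larger in any degree than the right side of Theorem \ref{hn}. The latter is thus also too large.
\end{proof}

\subsection{Symmetric functions}
We now take $\F=\C$ and solve the recursion of Remark \ref{recursive}. For a sequence $V=(V_n)$ of graded $S_n$ representations, let $\ch V:=\sum_{n\ge1}\ch V_n$, where $\ch V_n$ is the Frobenius characteristic and $q$ records the degree. Let $f[g]$ denote plethysm \cite[Section I.8]{Mac}, with the convention that $p_i[g]$ replaces $q$ by $q^i$ in the coefficients of $g$. Put $\Exp(f):=\sum_{i\ge0}h_i[f]$, and let $\Log$ be its inverse. Theorem \ref{main} says that
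\begin{equation}\label{pleth}
\ch OT=\ch C^s\,[\ch\Omega^s].
\end{equation}
For $s<1$, this reads $1+\ch OT=\Exp(\ch T)$, and $T$ is known. Indeed, Pagaria \cite[Section 4]{Pag} proved that $\ch T_n=q^{n-1}\ell_n*\ch R_n$, where $\ell_n$ is the characteristic of the Lie representation and $*$ is the Kronecker product. Put $\ell:=\sum\ell_n$. Since $\ell_n*\ch R_n=(1-q)\ell_n[p_1/(1-q)]$ and $\Exp(-\ell)=1-p_1$, his formula may be written as
\begin{equation}\label{pag}
\Exp\Big(\frac{\ch T}{1-t}\Big)=1+\frac{p_1}{1-t},\qquad t:=q^{-1}.
\end{equation}

Fix a real number $s\ge1$, and write $\{x\}$ for the fractional part of $x$. Given a series $f=\sum f_n$, with $f_n$ of symmetric degree $n$, put $\widetilde f:=\sum t^{sn}f_n$.

\begin{theorem}\label{symmetric}
There is a unique series $U=\sum_{n\ge1}t^{\{sn\}}U_n$, with each $U_n$ a symmetric function of degree $n$ not involving $t$, that has the following property: in the expansion of $\Exp(-U/(1-t))-1$ at $t=0$, the terms whose exponent of $t$ lies in $[s-1,s)$ add up to $-t^{s-1}p_1$.

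Let $v$ be the sum of the terms of $\Exp(-U/(1-t))$ with exponent less than $s$, and let $\Theta$ be the plethystic inverse of $\ch\Omega^s$. Then
$$1+\widetilde{\ch C^s}=\Exp\big(U+(1-t)\Log v\big)\qquad\text{and}\qquad1+\frac{\widetilde\Theta}{1-t}=v\cdot\Exp\Big(\frac U{1-t}\Big).$$
\end{theorem}

The proof compares expansions at $t=0$ and $t=\infty$, a device borrowed from Givental's work on the quantum $K$-theory of a point \cite{Giv}.

\begin{proof}
In symmetric degree $n$, all exponents are congruent to $sn$ modulo $1$. Exactly one such exponent lies in $[s-1,s)$, and its coefficient is $-U_n$ plus an expression in $U_1,\ldots,U_{n-1}$. This proves uniqueness.

Let $J:=\Log(1+\ch C^s)$. Equation \eqref{pleth} gives $\ch T=J[\ch\Omega^s]$, so $J=\ch T[\Theta]$. Substituting $\Theta$ into \eqref{pag} and rescaling, we find that
$$Z:=\Exp\Big(\frac{\widetilde J}{1-t}\Big)=1+\frac{\widetilde\Theta}{1-t}.$$
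Each $\ch C_n^s$ is a polynomial in $q$ of degree at most $s(n-1)$, hence so is each $J_n$. Thus $\widetilde J_n$ involves finitely many powers of $t$, with exponents that are at least $s$ and congruent to $sn$. Define $U_n:=J_n|_{q=1}$. Then $(\widetilde J-U)/(1-t)$ involves only finitely many powers of $t$ in each symmetric degree, all of them nonnegative, and the same is true of
$$w:=\Exp\Big(\frac{\widetilde J-U}{1-t}\Big)=Z\cdot\Exp\Big(\frac{-U}{1-t}\Big).$$

We have $\ch\Omega_1^s=p_1$, and $\ch\Omega_n^s$ vanishes to order greater than $s(n-1)$ at $q=0$ for $n\ge2$. Induction on $n$ in the equation $\ch\Omega^s[\Theta]=p_1$ shows that $\Theta$ has the same two properties. As $t\to\infty$, we therefore have $Z=1-t^{s-1}p_1+o(t^{s-1})$ in each symmetric degree. Since $\{sn\}<1$, we also have $\Exp(-U/(1-t))=1+o(1)$. It follows that $w$ is the sum of $1-t^{s-1}p_1$ and terms with exponent less than $s-1$.

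As $t\to0$, we have $Z=1+O(t^s)$, so $w$ agrees with $\Exp(-U/(1-t))$ in all exponents less than $s$. Hence $U$ has the required property and $w=v$. Both formulas now follow from the definition of $w$.
\end{proof}

\begin{remark}
For $s=1$, we get $v=1-p_1$ and $U=\ell$, so $1+\sum t^n\ch C_n=\Exp(t\ell)$. This is the known formula for the cohomology of configuration space \cite{SW}, and forgetting the grading gives the regular representation.

For $s=2$, the condition on $U$ is $U=p_1\Exp(U)$, which is P\'olya's equation for rooted trees. We have $v=(1-tU)\Exp(-U)$, so
$$1+\sum_{n\ge1}t^{2n}\ch C_n^2=\Exp\big(tU-(1-t)\,\ell[tU]\big).$$
Setting $t=1$ shows that $C_n^2$ is a graded version of the permutation representation on rooted forests with vertex set $[n]$. For example, $C_3^2$ has Hilbert series $1+3q+5q^2+4q^3+3q^4$.
\end{remark}

\end{document}
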